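\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}
\def\fn{{\mathfrak n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trop}{trop}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm2}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rem2}[thm2]{Remark}
\newtheorem{ex2}[thm2]{Example}

\begin{document}
\title{Lifting tropical intersections to the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
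Suppose the valuations of the coefficients force an intersection to be finite and transverse, over every valued field. We show that all intersection points are then rational over every complete valued field containing the coefficients, and that their tropicalizations depend only on those valuations. The tropicalizations are not required to meet properly or with multiplicity one. It follows that an enumerative problem is fully real whenever its discriminant has a vertex with coefficient $\pm 1$. We verify the hypothesis for all Schubert problems on Grassmannians, with flags spanned by the columns of a Monge matrix. We also prove an analogue in dimension one: if valuations force a curve of genus at least two to be smooth, then it is a Mumford curve with trivalent skeleton. The proofs use Abhyankar's lemma and the theorems of Minkowski, Abrashkin, and Fontaine.
\end{abstract}

\maketitle

\tableofcontents

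\section{Introduction}

A tropical lifting theorem produces solutions of polynomial equations from information about valuations. Osserman and Payne showed that a point where two tropicalizations meet in the expected dimension lifts, with the expected multiplicity \cite{OP}. Osserman and Rabinoff counted the lifts over a connected component of a nonproper tropical intersection \cite{OR}. In both theorems the lifts are defined over an algebraic closure. For real and arithmetic questions one needs lifts over the ground field. At a tropical intersection point of multiplicity one these come from Hensel's lemma, as in Sturmfels's extension of patchworking to complete intersections \cite{Stu}. However, the varieties that occur in enumerative geometry seldom meet tropically with multiplicity one, and their tropicalizations are often unknown.

We show that rationality can be obtained without computing the tropical intersection. It is enough to know that the algebraic intersection is transverse, provided one knows this over all valued fields.

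Let $T=\Spec \ZZ[M]$ be a torus over the integers, which we think of as a space of coefficients, and let $N$ be the lattice dual to $M$. A \textbf{valued field} is a field $K$ that is complete with respect to a valuation $\nu:K^*\to\RR$. There is no restriction on the characteristic of $K$ or of its residue field. Fix a nonempty open convex cone $\sigma\subset N_\RR$ that does not contain the origin. A point $y\in T(K)$ \textbf{lies over} $\sigma$ if $\trop(y)\in\sigma$.

Let $Y$ be smooth and proper over $\ZZ$, of pure relative dimension $d$. Let $\cX_1,\dots,\cX_s$ be closed subschemes of $Y\times T$, of pure codimensions that add up to $d$. We write $\cZ$ for their intersection and $\cZ_y$ for its fiber at $y$. We say that the intersection is \textbf{transverse over $\sigma$} if $\cZ_y$ is finite and geometrically reduced, for every valued field $K$ and every $y\in T(K)$ over $\sigma$.

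\begin{thm2}\label{main}
Suppose the intersection is transverse over $\sigma$. Let $K$ be a valued field, and let $y\in T(K)$ lie over $\sigma$.
\begin{enumerate}
\item Every point of $\cZ_y$ is rational over $K$.
\item Let $f_1,\dots,f_k$ be units on an open subscheme of $Y$ that contains all fibers of $\cZ$ at points over $\sigma$. Then the multiset of vectors
\[
\big(\nu(f_1(z)),\dots,\nu(f_k(z))\big),\qquad z\in\cZ_y,
\]
depends only on $\trop(y)$, and not on $y$ or $K$.
\end{enumerate}
\end{thm2}

\noindent The hypothesis is geometric, in the sense that it can be checked over algebraically closed fields. The conclusion applies, for instance, to $\QQ((t))$, $\QQ_p$, and $\FF_p((t))$. The proof shows that the intersection points are given by power series in the coordinates of $y$ with integer coefficients. Fields of mixed characteristic cannot be omitted from the hypothesis, even if one wants the conclusion only over $\CC((t))$. See Example~\ref{ex:quadratic}.

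When a discriminant is available, the hypothesis is a condition on one of its coefficients. Each vertex of the Newton polytope of a Laurent polynomial $\Delta$ has an open inner normal cone. It also determines a convex component of the complement of the amoeba of $\Delta$, and this component contains a translate of the normal cone \cite[Section~6.1]{GKZ}. Here we form amoebas with the map $y\mapsto-\log|y|$.

\begin{thm2}\label{discriminant}
Let $\cZ$ be finite and \'etale over the open subscheme of $T$ where $\Delta\in\ZZ[M]$ is invertible. Suppose $\Delta$ has coefficient $\pm1$ at a vertex of its Newton polytope.
\begin{enumerate}
\item If $K$ is a valued field and $y\in T(K)$ lies over the open normal cone of this vertex, then every point of $\cZ_y$ is rational over $K$.
\item If $y\in T(\RR)$ and $-\log|y|$ is in the corresponding component of the complement of the amoeba, then every point of $\cZ_y$ is real.
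\end{enumerate}
\end{thm2}

\noindent The signs of the coordinates of $y$ are arbitrary in (2). As an illustration, the theorem shows that the 27 lines on a tropically smooth cubic surface are defined over the ground field (Example~\ref{ex:cubic}).

Osserman and Payne proposed Schubert calculus as a field of application for tropical lifting. For Grassmannians, the hypothesis of Theorem~\ref{main} can be checked by linear algebra. An $n\times m$ matrix $y$ with nonzero entries in a valued field is \textbf{Monge} if
\[
\nu(y_{i,j})+\nu(y_{i+1,j+1})<\nu(y_{i,j+1})+\nu(y_{i+1,j})
\]
for all $i<n$ and $j<m$. We call a matrix with nonzero complex entries Monge if
\[
|y_{i,j}\,y_{i+1,j+1}|\ \geq\ 6^n\,n!\ |y_{i,j+1}\,y_{i+1,j}|.
\]
Suppose $n\geq2$ and $m=sn$, with $s\geq1$, and divide the columns into $s$ consecutive blocks of size $n$. Each block is an ordered basis, and so determines a complete flag. Call these flags $E^1,\dots,E^s$. Let $E^0$ be the standard coordinate flag, and $E^{s+1}$ the opposite coordinate flag.

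\begin{thm2}\label{schubert}
Let $K$ be a valued field or $\RR$, and let $y$ be a Monge matrix over $K$. Consider Schubert varieties in the Grassmannian of $k$-planes in $K^n$, one for each of the flags $E^0,\dots,E^{s+1}$, whose codimensions add up to $k(n-k)$. Then they meet transversely, and all of their intersection points are rational over $K$.
\end{thm2}

\noindent The existence of transverse and fully real instances of each such problem is due to Sottile for special Schubert conditions \cite{Sot} and to Vakil in general \cite{Vak}. Vakil's proof applies to many other fields, and rests on his geometric Littlewood--Richardson rule. Generic transversality in positive characteristic was also proved by Belkale \cite{Bel}. Over $\RR$, explicit flags are provided by the theorem of Mukhin, Tarasov, and Varchenko \cite{MTV}. Theorem~\ref{schubert} gives a single system of inequalities that works for all of these problems over all valued fields, and its proof does not use any rule for counting the solutions. We prove a more general statement, for certain problems on partial flag varieties, in Theorem~\ref{flags}.

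Our last result concerns intersections of dimension one or, more generally, arbitrary families of curves. A curve in a toric surface whose Newton subdivision is a unimodular triangulation is smooth, and is a Mumford curve. The following theorem says that every criterion for smoothness given by an open cone of valuations has this feature.

\begin{thm2}\label{curves}
Let $U\subset T$ be an open subscheme that contains all points over $\sigma$, with values in all valued fields. Let $\cC\to U$ be a smooth proper family of geometrically connected curves of genus $g\geq2$. Then, for every valued field $K$ and every $y\in T(K)$ over $\sigma$, the curve $\cC_y$ has a stable model over the valuation ring of $K$. Every component of the normalization of the special fiber is a projective line with exactly three points over the nodes, and these points are rational. The dual graph, together with its edge lengths, depends only on $\trop(y)$.
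\end{thm2}

The proof of Theorem~\ref{main} has two steps. We first construct rings of Laurent series over $\ZZ$, such as $\ZZ((t))$, through which the points over $\sigma$ factor. Every prime ideal of such a ring is visible from some valued field, so the intersection is \'etale over the whole ring. We then show that these rings have no nontrivial \'etale covers. By Abhyankar's lemma, a ramification index along $t=0$ is prime to every residue characteristic, and hence equals one. The cover then comes from $\Spec\ZZ$, where Minkowski's theorem applies. This way of combining the two results is due to T.~Saito, and is used in \cite{Iha} to show that $\PP^1_\ZZ\smallsetminus\{0,1,\infty\}$ is simply connected. What is added here is its use as a lifting principle.

\begin{rem2}
These results fall short of a tropical solution of all Schubert problems. In particular, we do not decide whether every Schubert problem on a complete flag variety has an instance with only real solutions. Hodges and Yin \cite{HY} recently gave a positive rule for the number of solutions when there are three conditions. They group the solutions by their valuations, for a generic triangular matrix satisfying Monge inequalities, and our use of these inequalities follows theirs. Their weights are ramification indices, and can be greater than one. So the conclusion of Theorem~\ref{schubert} should not be expected for Monge flags in that generality.
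\end{rem2}

\section{Preliminaries}

We keep the notation of the introduction. We write $x^u$ for the monomial attached to $u\in M$, and $\cO_K$ for the valuation ring of $K$. The tropicalization of $y\in T(K)$ is the linear function $u\mapsto\nu(x^u(y))$.

\subsection{Rings of Laurent series}\label{sec:rings}
Let $w\in\sigma$. Since $\sigma$ is open, $w$ lies in a cone spanned by finitely many lattice points of $\sigma$. This cone is strongly convex, because $\sigma$ does not contain the origin. Subdivide it into unimodular cones, and let $\tau$ be the one that contains $w$ in its relative interior. Then $\tau\smallsetminus\{0\}\subset\sigma$.

Choose a basis of $N$ whose first $r$ elements span $\tau$, and let $x_1,\dots,x_q$ be the dual coordinates on $T$. Set
\[
B_\tau=\ZZ[x_{r+1}^{\pm1},\dots,x_q^{\pm1}],\qquad
R_\tau=B_\tau[[x_1,\dots,x_r]],\qquad
A_\tau=R_\tau[(x_1\cdots x_r)^{-1}].
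\]
The ring $R_\tau$ is a regular noetherian domain, and $x_1\cdots x_r=0$ is a divisor with simple normal crossings. The inclusion of $\ZZ[M]$ gives a morphism $\Spec A_\tau\to T$.

Suppose $y\in T(K)$ and $\trop(y)$ is in the relative interior of $\tau$. Then $x_1(y),\dots,x_r(y)$ have positive valuation, and the other coordinates are units. Every series in $R_\tau$ therefore converges at $y$, and we obtain homomorphisms
\begin{equation}\label{eq:evaluation}
R_\tau\to\cO_K \qquad\text{and}\qquad A_\tau\to K.
\end{equation}
In particular, $y$ factors through $\Spec A_\tau$. The closed point of $\Spec\cO_K$ maps into the closed subscheme $\Spec B_\tau$ defined by $x_1=\cdots=x_r=0$.

\begin{defn}
An open subscheme $U\subset T$ is \textbf{$\sigma$-large} if it contains every point of $T(K)$ that lies over $\sigma$, for every valued field $K$.
\end{defn}

\begin{lem}\label{factor}
If $U$ is $\sigma$-large, then $\Spec A_\tau\to T$ factors through $U$.
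\end{lem}

\begin{proof}
Let $P$ be a prime of $R_\tau$ that contains none of $x_1,\dots,x_r$, and let $\mathfrak m$ be a maximal ideal containing $P$. The elements $x_1,\dots,x_r$ are in the Jacobson radical, and hence in $\mathfrak m$. So the noetherian local domain $(R_\tau/P)_{\mathfrak m}$ is not a field. It is therefore dominated by a discrete valuation ring \cite[Proposition~7.1.7]{EGA2}. Let $K$ be the completed fraction field of this valuation ring.

The images of $x_1,\dots,x_q$ define a point $y\in T(K)$. Its first $r$ coordinates have positive valuation, and the others have valuation zero. Thus $\trop(y)$ is in the relative interior of $\tau$, and $y\in U(K)$. The point of $T$ underlying $y$ is the image of $P$.
\end{proof}

\subsection{\'Etale covers}\label{sec:covers}
A \textbf{cover} is a finite \'etale morphism. A connected scheme is \textbf{simply connected} if each of its covers is a disjoint union of sections. Minkowski's theorem says that $\Spec\ZZ$ is simply connected. We use the following standard facts.

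\begin{enumerate}
\item[(a)] \emph{Abhyankar's lemma} \cite[XIII, Proposition~5.2]{SGA1}. Let $S$ be a regular local scheme of residue characteristic $p>0$, and let $D$ be a divisor with simple normal crossings. If a cover of $S\smallsetminus D$ is tamely ramified at the generic points of $D$, then its ramification indices at these points are prime to $p$.
\item[(b)] \emph{Purity of the branch locus} \cite[X, Section~3]{SGA1}. A cover of a dense open subscheme of a regular noetherian scheme $S$ extends to a cover of $S$ if it is unramified at all points of codimension one.
\item[(c)] If a noetherian ring $R$ is complete with respect to an ideal $I$, then restriction is an equivalence from covers of $\Spec R$ to covers of $\Spec R/I$.
\item[(d)] A finite unramified morphism to a normal integral noetherian scheme is \'etale if every irreducible component of the source dominates the target \cite[I, Theorem~9.5]{SGA1}.
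\end{enumerate}

Tameness in (a) is automatic when the generic points of $D$ have characteristic zero. The conclusion still refers to the characteristic of the closed point.

\section{Covers of arithmetic tropical neighborhoods}

\subsection{Ramification along horizontal divisors}

\begin{lem}\label{prime to p}
Let $S$ be a regular integral noetherian scheme. Let $D\subset S$ be a divisor with simple normal crossings whose generic points have characteristic zero, and let $V$ be a cover of $S\smallsetminus D$.
\begin{enumerate}
\item If a component of $D$ has a point of characteristic $p$, then the ramification indices of $V$ along this component are prime to $p$.
\item If every component of $D$ has points of every positive characteristic, then $V$ extends to a cover of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Abhyankar's lemma to the local ring of $S$ at the given point. In case (2), it follows that all ramification indices are equal to one. The residue field extensions at the generic points of $D$ are separable, since the characteristic is zero. So $V$ is unramified in codimension one, and it extends by purity.
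\end{proof}

\begin{prop}\label{simply connected}
The schemes $\Spec B_\tau$ and $\Spec A_\tau$ are simply connected.
\end{prop}

\begin{proof}
The first scheme is a torus over $\ZZ$. Embed it in $S=(\PP^1_\ZZ)^{q-r}$. Each boundary divisor surjects onto $\Spec\ZZ$, so a connected cover of the torus extends to a connected cover $V$ of $S$, by Lemma~\ref{prime to p}. The geometric generic fiber of $S\to\Spec\ZZ$ is simply connected. Hence $V_\QQ=S_F$ for some number field $F$. Since $V$ is normal, it is the base change of $S$ to the ring of integers of $F$. This ring is then \'etale over $\ZZ$, and $F=\QQ$ by Minkowski's theorem.

Each of the divisors $x_i=0$ in $\Spec R_\tau$, for $i\leq r$, contains $\Spec B_\tau$ and so has points of every characteristic. By Lemma~\ref{prime to p}, a cover of $\Spec A_\tau$ extends to $\Spec R_\tau$. Its restriction to $\Spec B_\tau$ is trivial, so the cover is trivial by Section~\ref{sec:covers}(c).
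\end{proof}

\subsection{Splitting over valued fields and over the reals}

\begin{thm}\label{split}
Let $U\subset T$ be $\sigma$-large, and let $\cZ\to U$ be a cover.
\begin{enumerate}
\item For each cone $\tau$ as in Section~\ref{sec:rings}, the pullback of $\cZ$ to $\Spec A_\tau$ is a disjoint union of sections.
\item If $y\in T(K)$ lies over $\sigma$, then every point of $\cZ_y$ is rational over $K$.
\item Let $y\in T(\RR)$ and $w\in\sigma\cap N$, and suppose that $t^wy\in U(\RR)$ for $0<t\leq1$. Then every point of $\cZ_y$ is real.
\end{enumerate}
\end{thm}

\begin{proof}
The pullback in (1) exists by Lemma~\ref{factor}, and is trivial by Proposition~\ref{simply connected}. For (2), choose $\tau$ with $\trop(y)$ in its relative interior, and apply \eqref{eq:evaluation}.

For (3), let $e$ be the degree of the cover, and regard $t^wy$ as a point over $\RR((t))$. It lies over $\sigma$, so its fiber consists of $e$ distinct points over $\RR((t))$. In affine charts, the coordinates of these points are Laurent series that are algebraic over $\RR(t)$. Such series converge for small nonzero $t$. The fiber at $t^wy$ therefore has $e$ distinct real points for all small $t>0$. Since $\cZ(\RR)\to U(\RR)$ is a proper local homeomorphism, the number of real points is constant for $0<t\leq1$.
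\end{proof}

\section{Lifting to the ground field}

\subsection{Finite intersections}
We first deduce that the intersection is flat over the space of coefficients. As in \cite{OP}, this comes from subadditivity of codimension.

\begin{lem}\label{etale}
Let $\cZ\subset Y\times T$ be an intersection as in the introduction. The set $U$ of points of $T$ with finite and geometrically reduced fiber is open, and $\cZ$ is finite and \'etale over $U$.
\end{lem}

\begin{proof}
The complement of $U$ is the image of the closed set where $\cZ\to T$ is not unramified. It is closed because $Y$ is proper. Over $U$ the morphism is proper and unramified, and hence finite.

The scheme $Y\times T$ is regular, so every component of $\cZ$ has codimension at most $d$, by Serre's theorem \cite[Chapter~V, Theorem~3]{Ser}. All of these schemes are of finite type over $\ZZ$, so every component of $\cZ$ has dimension at least $\dim T$. A component that meets the preimage of $U$ must therefore dominate $T$. Now apply Section~\ref{sec:covers}(d).
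\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypothesis says that the open set $U$ in Lemma~\ref{etale} is $\sigma$-large. Part (1) follows from Theorem~\ref{split}.

Let $H\subset Y$ be the open subscheme in (2). Remove from $U$ the image of $\cZ\smallsetminus(H\times T)$, which is closed. The smaller open set is still $\sigma$-large. Fix $w\in\sigma$ and choose $\tau$ with $w$ in its relative interior. By Theorem~\ref{split}, the pullback of $\cZ$ to $\Spec A_\tau$ consists of points $z_1,\dots,z_e\in H(A_\tau)$.

Each $f_i(z_j)$ is a unit in $A_\tau$. Since $x_1,\dots,x_r$ are prime elements of $R_\tau$, it is the product of a monomial $x^{u_{ij}}$ and a unit of $R_\tau$. Now let $y$ be any point with $\trop(y)=w$, over any valued field. The points of $\cZ_y$ are the images of $z_1,\dots,z_e$ under \eqref{eq:evaluation}, and units of $R_\tau$ map to units of $\cO_K$. The valuation of $f_i$ at the $j$th point is therefore $\langle u_{ij},w\rangle$.
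\end{proof}

\subsection{Discriminants}

\begin{prop}\label{vertex}
Let $\Delta\in\ZZ[M]$ be nonzero. The open subscheme where $\Delta$ is invertible is $\sigma$-large if and only if $\sigma$ is contained in the open normal cone of a vertex at which $\Delta$ has coefficient $\pm1$.
\end{prop}

\begin{proof}
Suppose $y$ lies over the open normal cone of such a vertex. Integers have nonnegative valuation in every valued field, so the vertex term of $\Delta(y)$ has smaller valuation than any other term. Hence $\Delta(y)\neq0$.

Conversely, suppose the open subscheme is $\sigma$-large, and let $\tau$ be any rational ray in $\sigma$. By Lemma~\ref{factor}, $\Delta$ is a unit in $A_\tau=B_\tau((x_1))$. Its lowest coefficient is then a unit in $B_\tau$, which means that the initial form of $\Delta$ in the direction $\tau$ is a monomial with coefficient $\pm1$. In particular, no rational ray in $\sigma$ lies in a wall of the normal fan. Since $\sigma$ is open and connected, it is contained in a single open normal cone.
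\end{proof}

\begin{proof}[Proof of Theorem~\ref{discriminant}]
If $\Delta$ is a monomial, then $\cZ$ is a cover of $T$, and is trivial by the first part of the proof of Proposition~\ref{simply connected}. Otherwise, let $\sigma$ be the open normal cone, which does not contain the origin. Part (1) follows from Proposition~\ref{vertex} and Theorem~\ref{split}(2).

The component in (2) is open and convex and contains a translate of $\sigma$. It is therefore stable under translation by elements of $\sigma$. For $w\in\sigma\cap N$ and $0<t\leq1$, it follows that $\Delta(t^wy)\neq0$. Apply Theorem~\ref{split}(3).
\end{proof}

\subsection{Curves}
We recall the results on degenerations that are needed for Theorem~\ref{curves}. Let $C$ be a smooth proper geometrically connected curve of genus at least two over a discretely valued field, and let $J$ be its Jacobian.

\begin{enumerate}
\item[(a)] The curve $C$ has stable reduction if and only if $J$ has semistable reduction \cite[Theorem~2.4]{DM}. This holds if and only if inertia acts unipotently on the $\ell$-adic Tate module, for one or every prime $\ell$ different from the residue characteristic. It holds in particular if inertia acts trivially on $J[\ell]$ for one such prime $\ell\geq3$ \cite[IX, 3.5 and 4.7]{SGA7}.
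\item[(b)] Let $D$ be a normal crossings divisor in a regular noetherian scheme $S$. A smooth proper family of curves of genus at least two over $S\smallsetminus D$ extends to a stable curve over $S$ if it does so at the generic points of $D$ \cite{dJO}.
\item[(c)] There is no nonzero abelian scheme over $\ZZ$ \cite{Abr, Fon}. Hence a smooth proper curve over $\ZZ$ with geometrically connected fibers has genus zero.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{curves}]
Fix $w\in\sigma$ and choose $\tau$ with $w$ in its relative interior. Let $S=\Spec R_\tau$ and $S_0=\Spec B_\tau$, and let $D$ be the divisor $x_1\cdots x_r=0$. By Lemma~\ref{factor}, we can pull $\cC$ back to $S\smallsetminus D$. Let $J$ be its relative Jacobian.

We claim that the curve has stable reduction at each generic point of $D$. The residue characteristic there is zero, so the inertia group has a topological generator $\gamma$. For a prime $\ell$, the scheme $J[\ell]$ is a cover of $(S\smallsetminus D)[1/\ell]$. Lemma~\ref{prime to p}(1), applied to $S[1/\ell]$, shows that its ramification indices are prime to every $p\neq\ell$. So $\gamma^{\ell^a}$ acts trivially on $J[\ell]$ for some $a$. Take $\ell=3$ and $\ell=5$. By (a), there are integers $a$ and $b$ such that $\gamma^{3^a}$ and $\gamma^{5^b}$ both act unipotently on the $2$-adic Tate module. Then so does $\gamma$, which proves the claim.

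By (b), the family extends to a stable curve $\overline\cC$ over $S$. Consider a node over a geometric point of $S_0$. \'Etale locally it has an equation $\alpha\beta=f$, with $f$ in the maximal ideal of the strict henselization of $S$. The curve is smooth away from $D$, so $f$ is a unit times a nonconstant monomial $x^u$ in $x_1,\dots,x_r$. In particular, $f$ restricts to zero on $S_0$. It follows that the scheme of nodes of $\overline\cC|_{S_0}$ is a cover of $S_0$, and that $u$ is locally constant on it.

Separating the branches at the nodes gives a smooth proper curve $C'$ over $S_0$. The preimage of the nodes in $C'$ is a cover of $S_0$, and so is the scheme of connected components of the fibers of $C'$. All of these covers are trivial, by Proposition~\ref{simply connected}. Thus $C'$ is a disjoint union of smooth proper curves with geometrically connected fibers, each marked by disjoint sections.

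Restrict to the identity section $\Spec\ZZ\to S_0$. By (c), every component of $C'$ has genus zero. Stability then requires at least three marked sections on each component. A smooth proper curve of genus zero over $\FF_2$ has only three rational points, so there are exactly three.

Finally, let $y\in T(K)$ have tropicalization $w$. The pullback of $\overline\cC$ along \eqref{eq:evaluation} is a stable model of $\cC_y$ over $\cO_K$, and its special fiber is a fiber of $\overline\cC|_{S_0}$. This gives the description of the special fiber, and shows that its dual graph is independent of $y$ and $K$. The edge attached to a node with exponent $u$ has length $\langle u,w\rangle$.
\end{proof}

\section{Schubert problems}

\subsection{Monge matrices}
In this subsection $K$ is a valued field or $\CC$. In the first case we write $|a|=e^{-\nu(a)}$. Let $y$ be a Monge matrix, with columns $y_1,\dots,y_m$. Multiplying the defining inequalities gives
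\begin{equation}\label{eq:monge}
|y_{a,j'}\,y_{b,j}|\ \leq\ \rho\,|y_{a,j}\,y_{b,j'}|\qquad\text{for } a<b \text{ and } j<j'.
\end{equation}
Here $\rho$ is some number less than $1$ in the nonarchimedean case, and $\rho=1/(6^n\,n!)$ in the complex case. In any $n\times n$ minor of $y$, each term other than the diagonal one is smaller than the diagonal term by a factor of at least $\rho^{-1}$. So these minors are nonzero, and the flags $E^1,\dots,E^s$ are well defined.

\begin{lem}\label{nilpotent}
Let $\eta_0,\dots,\eta_m$ be nilpotent $n\times n$ matrices over $K$. Suppose that $\eta_0$ is strictly upper triangular, that $\eta_m$ is strictly lower triangular, and that the image of $\eta_j-\eta_{j-1}$ is contained in the span of $y_j$ for each $j$. Then all of the $\eta_j$ are zero.
\end{lem}

\begin{proof}
Let $D_j$ be the diagonal matrix whose entries are the coordinates of $y_j$. For $1\leq j\leq m$, set
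\[
P_j=D_j^{-1}\eta_jD_j\qquad\text{and}\qquad Q_j=D_j^{-1}\eta_{j-1}D_j.
\]
If the lemma fails, we can scale the $\eta_j$ by a common factor so that the largest absolute value of an entry of these $2m$ matrices is $1$. We show that every entry has absolute value less than $1$.

For $j<m$, the entries of $P_j$ and $Q_{j+1}$ are related by
\[
(P_j)_{ab}=\frac{y_{a,j+1}\,y_{b,j}}{y_{a,j}\,y_{b,j+1}}\,(Q_{j+1})_{ab}.
\]
By \eqref{eq:monge}, the entries of $P_j$ above the diagonal and the entries of $Q_{j+1}$ below the diagonal have absolute value at most $\rho$. The same bounds hold for $P_m$ and $Q_1$, where the entries in question are zero.

Let $\lambda$ be a diagonal entry of $P_j$. Since $P_j$ is nilpotent, $\det(\lambda I-P_j)=\lambda^n$. In the expansion of this determinant the diagonal term vanishes, and each other term has a factor from above the diagonal. In the nonarchimedean case this gives $|\lambda|^n\leq\rho$, so $|\lambda|<1$. In the complex case it gives $|\lambda|^n\leq2^n\,n!\,\rho$, so $|\lambda|\leq1/3$. The diagonal entries of $Q_j$ satisfy the same bounds.

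The image of $P_j-Q_j$ is contained in the span of $D_j^{-1}y_j=(1,\dots,1)^{\mathrm t}$. So all of its rows are equal, and each of its entries equals one of its diagonal entries. These have absolute value less than $1$ in the nonarchimedean case, and at most $2/3$ in the complex case.

An entry of $P_j$ below the diagonal is the sum of the corresponding entries of $P_j-Q_j$ and $Q_j$. It therefore has absolute value less than $1$, by the ultrametric inequality or because $2/3+\rho<1$. The entries of $Q_j$ above the diagonal are bounded in the same way. This accounts for all entries, and gives the contradiction.
\end{proof}

\subsection{Transversality and rationality}
Let $Y$ be the variety of partial flags
\[
0=F_0\subset F_1\subset\cdots\subset F_l\subset F_{l+1}=K^n
\]
of fixed dimensions. Let $E$ be a complete flag, with $\dim E_a=a$. We call a Schubert variety for $E$ \textbf{admissible} if either
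\begin{enumerate}
\item[(i)] it is the preimage of a Schubert variety under the map $F\mapsto F_l$, or
\item[(ii)] it is defined by a single incidence condition $E_1\subset F_h$.
\end{enumerate}
On a Grassmannian every Schubert variety is admissible, so Theorem~\ref{schubert} is the case $l=1$ of the following.

\begin{thm}\label{flags}
Let $K$ be a valued field or $\RR$, and let $y$ be a Monge matrix over $K$. For $0\leq i\leq s+1$, let $\Omega_i\subset Y$ be a Schubert variety for $E^i$. Suppose that $\Omega_1,\dots,\Omega_s$ are admissible, and that the codimensions of $\Omega_0,\dots,\Omega_{s+1}$ add up to $\dim Y$. Then these varieties meet transversely, and all of their intersection points are rational over $K$.
\end{thm}

The proof describes a failure of transversality by nilpotent matrices with sum zero. This description is in the spirit of Laumon's very stable bundles \cite{Lau}.

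\begin{proof}
We begin with transversality, for which we may replace $K$ by its completed algebraic closure. For any flag $F$, let $\fn(F)$ be the space of matrices that map each nonzero step of $F$ into the preceding step. Its elements are nilpotent. The trace pairing identifies $\fn(F)$ with the cotangent space to the flag variety at $F$.

Stratify $\Omega_0$ and $\Omega_{s+1}$ by Schubert cells, and each $\Omega_i$ of type (i) by preimages of Schubert cells. A variety of type (ii) is smooth, and is taken as a single stratum. We claim that any choice of strata, one for each $i$, has linearly independent conormal spaces at each common point $F$. Suppose that
\[
\xi_0+\xi_1+\cdots+\xi_{s+1}=0,
\]
where $\xi_i\in\fn(F)$ is conormal to the $i$th stratum. This stratum is preserved by the stabilizer of $E^i$, so $\xi_i$ is also in $\fn(E^i)$. In particular, $\xi_0$ is strictly upper triangular and $\xi_{s+1}$ is strictly lower triangular.

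For $1\leq i\leq s$, write $\xi_i=\sum y_j\phi_j$, where $j$ runs over the $i$th block of columns and the $\phi_j$ are linear forms. Set
\[
\eta_j=\xi_0+y_1\phi_1+\cdots+y_j\phi_j\qquad\text{for } 0\leq j\leq m.
\]
Then $\eta_0=\xi_0$ and $\eta_m=-\xi_{s+1}$. We show that every $\eta_j$ is nilpotent. At the end of the $i$th block, $\eta_j=\xi_0+\cdots+\xi_i$ is in $\fn(F)$. It remains to consider an index $j$ inside a block, say the $i$th. Write $E=E^i$.

If $\Omega_i$ has type (ii), it is preserved by the stabilizer of the line $E_1$, so the image of $\xi_i$ is contained in $E_1$. Only the first column of the block contributes, and again $\eta_j\in\fn(F)$.

If $\Omega_i$ has type (i), then $\xi_i$ is pulled back from the Grassmannian, and vanishes on $F_l$. Let $y_c$ be the $a$th column of the block. Then $\phi_c$ vanishes on $F_l$. It also vanishes on $E_a$, because $\xi_i(E_a)\subset E_{a-1}$. So $y_c\phi_c$ kills $F_l+E_a$ and has image in $F_l+E_a$. It therefore belongs to $\fn(F')$, where $F'$ is the flag obtained by omitting repetitions from
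\[
F_1\subset\cdots\subset F_l\subset F_l+E_1\subset F_l+E_2\subset\cdots\subset K^n.
\]
Since $F'$ refines $F$, we also have $\fn(F)\subset\fn(F')$. Hence $\eta_j\in\fn(F')$.

Lemma~\ref{nilpotent} now shows that all of the $\eta_j$ vanish. Then all of the $\xi_i$ vanish, which proves the claim. It follows that strata whose codimensions add up to more than $\dim Y$ have no common point. So the Schubert varieties meet only in their open strata, and they meet there transversely.

For rationality, let $T$ be the torus of $n\times m$ matrices with invertible entries, and let $\sigma$ be the cone defined by the Monge inequalities. It contains the lattice point $w$ with $w_{ij}=-ij$. The varieties $\Omega_i$ form families over the open subscheme of $T$ where the blocks are invertible. Let $\cX_i$ be their closures in $Y\times T$. We have shown that the intersection is transverse over $\sigma$, so Theorem~\ref{main} gives the result for valued fields.

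If $y$ is a real Monge matrix, then so is $t^wy$ for $0<t\leq1$. By transversality over $\CC$, all of these matrices lie in the open set $U$ of Lemma~\ref{etale}. Theorem~\ref{split}(3) shows that the intersection points are real.
\end{proof}

\section{Examples}

The first example shows why fields of mixed characteristic appear in the hypotheses.

\begin{ex2}\label{ex:quadratic}
Consider $az^2+bz+c=0$ in $\PP^1$, with discriminant $\Delta=b^2-4ac$. The vertex $b^2$ has coefficient $1$. Theorem~\ref{discriminant} says that both roots are rational when $2\nu(b)<\nu(ac)$, and that both are real when $b^2>4|ac|$.

Now let $\sigma$ be the opposite cone, where $2\nu(b)>\nu(ac)$. At points over $\sigma$ the roots are distinct if the residue characteristic is not $2$. They are also distinct if $K$ has characteristic $2$, since then $\Delta=b^2$. So transversality fails only over extensions of $\QQ_2$. Nevertheless, the roots of $z^2+tz+t$ are not rational over $\CC((t))$.
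\end{ex2}

In the next example, Theorem~\ref{main} applies although the initial degeneration of the intersection is not reduced.

\begin{ex2}
The polynomial $z^2-(2+y)z+(1+y+y^3)$ has discriminant $y^2-4y^3$, so its roots are distinct whenever $\nu(y)>0$. Both roots have valuation zero and residue $1$. They are the power series $1+yh$ and $1+y(1-h)$, where $h=y+y^2+2y^3+5y^4+\cdots$ is the solution of $h-h^2=y$ in $y\ZZ[[y]]$.
\end{ex2}

\begin{ex2}
Properness of $Y$ is needed. In the affine plane, the equations $z^2+1=0$ and $2z'=1$ define a finite and geometrically reduced scheme over every field. It is empty in characteristic $2$, where the solutions have gone to infinity. Its points are not rational over $\RR((t))$.
\end{ex2}

\begin{ex2}\label{ex:cubic}
Let $T$ be the torus of cubic forms in four variables with all twenty coefficients invertible. Let $\Delta$ be the discriminant, normalized to be primitive over $\ZZ$. A cubic surface over any field is smooth if and only if $\Delta$ does not vanish on its equation \cite{Dem}, and the lines form a cover of degree $27$ of this locus.

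Let $\sigma$ be the open cone of weights that induce a given regular unimodular triangulation of the Newton polytope. The surfaces over such a cone are called \emph{tropically smooth}. The principal $A$-determinant has a vertex for each regular triangulation, with coefficient $\pm\prod v^v$, where $v$ runs over the normalized volumes of the maximal simplices \cite[Chapter~10, Theorem~1.4]{GKZ}. For a unimodular triangulation this is $\pm1$. Since $\Delta$ divides the principal $A$-determinant over $\ZZ$, its initial form on $\sigma$ is also a monomial with coefficient $\pm1$.

By Theorem~\ref{discriminant}, the 27 lines on a tropically smooth cubic surface over a valued field $K$ are all defined over $K$. This was conjectured by Panizzut, Sert\"oz, and Sturmfels \cite{PSS}.
\end{ex2}

\end{document}
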